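# Sharp moment-free stability for the characterization of measures through independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courtade characterized the probability measures on $\mathbb R^n$ that split as a product along a random subspace $E$ and its orthogonal complement. Under a logarithmic moment assumption, he showed that they are exactly the solutions of the mixture equation $\mu=\mathbb E[\mu_E\otimes\mu_{E^\perp}]$, and he asked whether the assumption can be removed. We remove it and make both characterizations quantitative in total variation. A measure that solves the mixture equation up to an error $\varepsilon$ is within $O(\varepsilon\log(1/\varepsilon))$ of a split measure, and the logarithm cannot be improved in general. A measure that splits up to an average error $\varepsilon$ is within $C\varepsilon/\kappa$ of a split measure, where $C$ is universal and $\kappa$ is an explicit spectral gap. In particular, the Kac–Bernstein theorem is stable in total variation at a linear rate, uniformly in the dimension.

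## 1. Introduction

### 1.1 Setting

Let $\xi$ be a Borel probability measure on the linear subspaces of $\mathbb R^n$. Throughout, "every $E$" means every $E$ in the support of $\xi$. Let $P_E$ be the orthogonal projection onto $E$, and put $R_E=P_E-P_{E^\perp}$. For a probability measure $\mu$ on $\mathbb R^n$, let $\mu^E=\mu_E\otimes\mu_{E^\perp}$ be the product of its marginals on $E$ and $E^\perp$.

Let $V_1,\dots,V_r$ be the nonzero joint eigenspaces of the reflections $R_E$. They are mutually orthogonal, and we write
$$\mathbb R^n=V_1\oplus\dots\oplus V_r\oplus D,\qquad x=(x_1,\dots,x_r,z),$$
where $D$ is the orthogonal complement of their sum. These are the independent and dependent subspaces of [1]. Let $\mathcal S$ be the set of measures
$$\pi_1\otimes\dots\otimes\pi_r\otimes\mathcal N(m,\Sigma),$$
where $\pi_i$ is any probability measure on $V_i$, and $\mathcal N(m,\Sigma)$ is a possibly degenerate Gaussian on $D$ whose covariance commutes with every $P_E$. Clearly $\pi^E=\pi$ for $\pi\in\mathcal S$.

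**Theorem (Courtade [1, Theorem 1]).** *The following are equivalent:*

1. *$\mu=\mu^E$ for $\xi$-almost every $E$;*
2. *$\mu\in\mathcal S$;*
3. *$\mu=\int\mu^E\,d\xi(E)$ and $\int\log(1+|z|)\,d\mu<\infty$.*

The equivalence of 1 and 2 builds on Valdimarsson [2]. Question 1 of [1] asks whether the moment condition in 3 is automatic.

### 1.2 New results

Write $\|\cdot\|$ for the total variation norm, which is the $L^1$ norm for densities. Write $|\cdot|$ for the Euclidean (Hilbert–Schmidt) norm of vectors, matrices and tensors. Define
$$d(\mu)=\inf_{\pi\in\mathcal S}\|\mu-\pi\|,\qquad \varepsilon_{\rm mix}(\mu)=\Big\|\mu-\int\mu^E d\xi\Big\|,\qquad \varepsilon_{\rm ind}(\mu)=\int\|\mu-\mu^E\|\,d\xi .$$
The triangle inequality gives $\varepsilon_{\rm mix}\le\varepsilon_{\rm ind}\le3d$. We prove converse inequalities, with no moment or regularity assumption on $\mu$. Put $\omega(\varepsilon)=\varepsilon\log(e+1/\varepsilon)$ and $\omega(0)=0$.

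**Theorem 1.**

(a) *For every $\xi$ there is $C_\xi<\infty$ such that, for every probability measure $\mu$, some $\pi\in\mathcal S$ satisfies*
$$\|\mu-\pi\|\le C_\xi\,\omega(\varepsilon_{\rm mix}(\mu)).$$
*In particular, $\mu=\int\mu^Ed\xi$ implies $\mu\in\mathcal S$, which answers Courtade's question. If $D=\{0\}$, then $\omega(\varepsilon)$ can be replaced by $\varepsilon$.*

(b) *The modulus $\omega$ is optimal in general. If $\xi$ is uniform on two lines of $\mathbb R^2$ at angle $\pi/4$, there are $c>0$ and measures $\mu_N$ with $0<\varepsilon_{\rm mix}(\mu_N)\to0$ and $d(\mu_N)\ge c\,\omega(\varepsilon_{\rm mix}(\mu_N))$.*

Let $\mathcal C$ be the space of symmetric matrices commuting with every $P_E$. Let $\kappa=\kappa(\xi)$ be the largest constant such that
$$\int|AP_E-P_EA|^2\,d\xi(E)\ \ge\ \kappa\,\operatorname{dist}(A,\mathcal C)^2\qquad\text{for all symmetric }A .$$
Call $\xi$ *trivial* if it is supported on the two subspaces $\{0\}$ and $\mathbb R^n$, and set $\kappa=1$ in that case. Always $0<\kappa\le1$.

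**Theorem 2.**

(a) *There is a universal constant $C$ such that, for all $n$, $\xi$ and $\mu$, some $\pi\in\mathcal S$ satisfies*
$$\|\mu-\pi\|\le\frac{C}{\kappa(\xi)}\,\varepsilon_{\rm ind}(\mu).$$

(b) *The factor $1/\kappa$ cannot be replaced by $o(1/\kappa)$. Moreover, for every nontrivial $\xi$, the best constant $K$ in $d\le K\varepsilon_{\rm ind}$ is at least $c\,\kappa^{-1/2}$, with $c>0$ universal.*

Thus a family of nontrivial measures $\xi$, in arbitrary dimensions, admits a uniform linear stability estimate if and only if $\inf\kappa(\xi)>0$.

**Corollary 3.** *Below, $C$ is universal and $C_m$ depends only on $m$.*

(i) *(Kac–Bernstein.) Let $X,Y$ be random vectors in $\mathbb R^m$. Suppose that the laws of $(X,Y)$ and of $(X+Y,X-Y)$ are each within $\varepsilon$ of the product of their two marginals. Then, for some $a,b,\Sigma$,*
$$\|\operatorname{law}(X,Y)-\mathcal N(a,\Sigma)\otimes\mathcal N(b,\Sigma)\|\le C\varepsilon .$$

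(ii) *(Random cuts.) Let $S\subset\{1,\dots,n\}$ be a random set that separates each pair of indices with probability at least $p>0$. Then every $\mu$ on $\mathbb R^n$ is within $Cp^{-1}\,\mathbb E\|\mu-\mu_S\otimes\mu_{S^c}\|$ of some product of $n$ one-dimensional laws.*

(iii) *(Pólya.) Let $X,X'$ be i.i.d. and symmetric in $\mathbb R^m$. If the laws of $X$ and $(X+X')/\sqrt2$ are within $\varepsilon$, then the law of $X$ is within $C_m\,\omega(\varepsilon)$ of a Gaussian. This order is optimal already for $m=1$.*

### 1.3 Comparison with previous work

I know of no earlier answer to Courtade's question, and of no stability theorem for general $\xi$. The closest results concern the special cases in Corollary 3.

* For the Kac–Bernstein theorem, Klebanov and Yanushkevichius proved linear stability in dimension one, in the uniform distance between characteristic functions. Mahvari and Kramer [3] extended this to vectors, and they survey the older literature. That distance does not control total variation. Their $L^1$ estimates require Gaussian smoothing and second moments.
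* Briët, Castro-Silva, Walter and Witteveen [4] recently proved a dimension-free robust characterization of Gaussian wave functions by symmetries of several copies; see also the concurrent works [5, 6]. The analogue for product states is due to Harrow and Montanaro [7]. Applied to square roots of densities, these Hilbert-space results concern the Hellinger distance. Converting from total variation and back turns $\varepsilon$ into $\sqrt\varepsilon$, whereas Corollary 3(i) and (ii) have the optimal rate $\varepsilon$.
* For Pólya's theorem, Meshalkin [8] and Yanushkevichius [9] proved power rates in Kolmogorov distance under moment conditions. For example, [9] obtains $\varepsilon^{1-2/k}$ when the $k$th absolute moment is bounded and the first $k-1$ moments are Gaussian.
* El Fartass, Gavalakis and Kontoyiannis [10] proved moment-free $L^1$ stability of the entropy power inequality. Their hypothesis is different, and their result is qualitative and in fixed dimension.

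Our proofs do not use Courtade's theorem. Section 2 reduces both theorems to linear inequalities in $L^1$, by a continuity argument along the heat flow. Sections 3 and 4 prove these inequalities. Section 5 proves the corollary and the sharpness statements.

The compatibility of the heat flow with splitting is used in [1, 2], and the transport to Gaussian measure in Lemma 10 follows [1]. Using a flow to pass from local to global stability is a known device for functional inequalities; see [11].

### 1.4 Two standard facts

If $q$ is a polynomial of degree at most two in a Gaussian vector, hypercontractivity [12, Chapter 5] and Hölder's inequality give
$$\|q\|_k\le(k-1)\|q\|_2\quad(k\ge2),\qquad \|q\|_2\le9\|q\|_1. \tag{1}$$

On symmetric matrices define
$$\Phi A=\int\tfrac12(A+R_EAR_E)\,d\xi=\int(P_EAP_E+P_{E^\perp}AP_{E^\perp})\,d\xi .$$
This is an average of orthogonal projections, and $\langle A,A-\Phi A\rangle=\int|AP_E-P_EA|^2d\xi$. Hence
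$$\Phi=I\ \text{ on }\mathcal C,\qquad 0\le\Phi\le1-\kappa\ \text{ on }\mathcal C^\perp. \tag{2}$$
Every matrix in $\mathcal C$ preserves each $V_i$, and hence $D$. We extend matrices on $D$ by zero to $\mathbb R^n$.

## 2. Reduction to a linear problem

Constants in this section are universal. We will use the fact that if $\nu$ is a nonzero finite positive measure, then $\|\mu-\nu/\|\nu\|\|\le2\|\mu-\nu\|$.

Put $\mu_s=\mu*\mathcal N(0,sI)$. Since $(\mu_s)^E=\mu^E*\mathcal N(0,sI)$, we have
$$\varepsilon_{\rm mix}(\mu_s)\le\varepsilon_{\rm mix}(\mu),\qquad\varepsilon_{\rm ind}(\mu_s)\le\varepsilon_{\rm ind}(\mu). \tag{3}$$

**Lemma 4.** *Let $a\ge0$ and $K\ge1$. Suppose $d(\mu_s)\le a+Kd(\mu_s)^{3/2}$ for all $s>0$. Then $\|\mu-\pi\|\le16K^2a$ for some $\pi\in\mathcal S$.*

*Proof.* Put $b=1/(4K^2)$. If $2a\ge b$, the asserted bound is at least $2$ and there is nothing to prove. Assume $2a<b$.

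By hypothesis, $d(\mu_s)$ never lies in $(2a,b]$. The function $s\mapsto d(\mu_s)$ is continuous on $(0,\infty)$, because $s\mapsto\mathcal N(0,sI)$ is continuous in total variation. Also
$$d(\mu_s)\le\int\|\mathcal N(x,sI)-\mathcal N(0,sI)\|\,d\mu(x)\to0\qquad(s\to\infty).$$
Therefore $d(\mu_s)\le2a$ for all $s>0$.

Choose $\pi^{(j)}\in\mathcal S$ with $\|\mu_{1/j}-\pi^{(j)}\|\le2a+1/j$. Along a subsequence, each of the $r+1$ factors of $\pi^{(j)}$ converges vaguely. Then $\pi^{(j)}$ converges vaguely to the product $\nu$ of the limits. Lower semicontinuity gives $\|\mu-\nu\|\le2a<1$, so $\nu\neq0$.

Gaussians with a nonzero vague limit have bounded means and covariances. Hence $\nu$ is a positive multiple of an element of $\mathcal S$, and that element is within $4a$ of $\mu$. ∎

Call $\pi\in\mathcal S$ *standard* if its Gaussian factor is the standard Gaussian $\gamma_D$.

**Lemma 5.** *Suppose $\mu$ has a Lebesgue density, and let $\eta>0$. After an affine change of variables preserving $d$, $\varepsilon_{\rm mix}$ and $\varepsilon_{\rm ind}$, we have $\mu=(1+f)\pi$ with $\pi$ standard and $\|f\|_{L^1(\pi)}\le d(\mu)+\eta$.*

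*Proof.* Since $\mu$ has a density, $d(\mu)<2$. A near-minimizer $\pi\in\mathcal S$ is then not singular with respect to $\mu$, so its Gaussian factor $\mathcal N(m,\Sigma)$ is nondegenerate. Mixing an arbitrarily small amount of standard Gaussian into each $\pi_i$ ensures $\mu\ll\pi$.

Now apply $z\mapsto\Sigma^{-1/2}(z-m)$, leaving the $x_i$ unchanged. The linear part of this map commutes with every $P_E$. So the map preserves $\mathcal S$ and commutes with $\mu\mapsto\mu^E$. ∎

For standard $\pi$, let $\mathcal T\subset L^1(\pi)$ be the space of functions
$$\sum_{i=1}^r t_i(x_i)+c+b\cdot z+z^TAz,\qquad t_i\in L^1(\pi_i),\quad c\in\mathbb R,\quad b\in D,\quad A\in\mathcal C .$$
It plays the role of the tangent space to $\mathcal S$ at $\pi$. From now on $\|\cdot\|_p$ and $d_p$ denote norm and distance in $L^p(\pi)$, and "centered" means of $\pi$-mean zero.

**Lemma 6.** *If $\pi$ is standard and $\mu=(1+f)\pi$ is a probability measure, then*
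$$d(\mu)\le4\,d_1(f,\mathcal T)+C\|f\|_1^2 .$$

*Proof.* Since $d(\mu)\le\|f\|_1$, we may assume $\|f\|_1$ is smaller than a suitable universal constant. Take any $t_0\in\mathcal T$ with $\|f-t_0\|_1\le\|f\|_1$, and put $t=t_0-\int t_0\,d\pi$. Then $\|f-t\|_1\le2\|f-t_0\|_1$ and $\|t\|_1\le3\|f\|_1$.

Write $t=\sum t_i(x_i)+q(z)$ with every term centered. Each partial sum is a conditional expectation of $t$, so its $L^1$ norm is at most $\|t\|_1$.

By (1), $\|q^k\|_1/k!\le(9e\|t\|_1)^k$. Hence $\|e^q-1-q\|_1\le C\|t\|_1^2$.

Let $e_k$ be the $k$th elementary symmetric polynomial in $t_1,\dots,t_r$. Color the indices independently and uniformly with $k$ colors. Then
$$e_k=\frac{k^k}{k!}\,\mathbb E_{\rm colors}\prod_{j=1}^k\ \sum_{i\text{ of color }j}t_i .$$
For a fixed coloring the $k$ factors are independent, so $\|e_k\|_1\le(e\|t\|_1)^k$. Hence $\|\prod(1+t_i)-1-\sum t_i\|_1\le C\|t\|_1^2$.

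Put $J=e^q\prod(1+t_i)$. As $z$ is independent of the $x_i$, the two estimates give $\|J-1-t\|_1\le C\|t\|_1^2$. Since $1+f\ge0$,
$$\|\mu-|J|\pi\|\le\|1+f-J\|_1\le2\|f-t_0\|_1+C\|f\|_1^2 .$$
If $q$ has quadratic part $z^TAz$, the finite measure $e^q\gamma_D$ is a multiple of a Gaussian with covariance $(I-2A)^{-1}$. Thus $|J|\pi$ is a positive multiple of an element of $\mathcal S$. Normalize it and take the infimum over $t_0$. ∎

## 3. The mixture equation: proof of Theorem 1(a)

Fix a standard $\pi$. Constants in this section may depend on $\xi$, and so on $n$, but not on $\pi$.

For $F\in\{E,E^\perp\}$, let
$$\mathsf E_Fh(x)=\int h(P_Fx+P_{F^\perp}y)\,d\pi(y).$$
This is the conditional expectation given $P_Fx$. Define
$$L=\int(\mathsf E_E+\mathsf E_{E^\perp})\,d\xi(E).$$
The operator $L$ is symmetric, preserves positivity, has norm $2$ on $L^1(\pi)$, and satisfies $L1=2$. For symmetric $A$ on $D$, put $q_A=z^TAz-\operatorname{tr}A$. Then $Lq_A=q_{\Phi A}$. Also $L$ fixes linear functions of $z$ and centered functions of a single $x_i$. Hence it fixes all centered elements of $\mathcal T$.

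If $\mu=(1+f)\pi$, then $\mu^E=(1+\mathsf E_Ef)(1+\mathsf E_{E^\perp}f)\pi$. The two factors are independent under $\pi$, so
$$\|f-Lf\|_1\le\varepsilon_{\rm mix}(\mu)+\|f\|_1^2. \tag{4}$$

The function $\int\min(|P_Ez|^2,|P_{E^\perp}z|^2)\,d\xi$ is continuous and positive on the unit sphere of $D$, because $D$ contains no common eigenvector of the $R_E$. By compactness there is $\theta\in(0,1)$ such that
$$\xi\big\{E:\ \min(|P_Ez|^2,|P_{E^\perp}z|^2)\ge\theta|z|^2\big\}\ge\theta\qquad\text{for all }z\in D. \tag{5}$$

We first invert $I-L$ at the cost of a quadratic weight. Put $\|h\|_w=\int(1+|z|^2)|h|\,d\pi$.

**Lemma 7.** *If $f$ is centered and $\|f\|_w<\infty$, then $d_1(f,\mathcal T)\le C\|f-Lf\|_w$.*

*Proof.* Let $\mathcal T'$ be spanned by $\mathcal T$ and all polynomials in $z$ of degree at most two. We claim that
$$\sum_{k\ge0}d_1(L^kh,\mathcal T')\le C\|h\|_w\qquad\text{for all }h. \tag{6}$$

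Let $M_i$ denote integration of $x_i$ against $\pi_i$. The Hoeffding decomposition is $h=\sum_{S\subset\{1,\dots,r\}}h_S$, where $h_S=\prod_{i\in S}(I-M_i)\prod_{i\notin S}M_i\,h$. Since $\|h_S\|_w\le2^r\|h\|_w$, we may assume $h=h_S$. The operators $\mathsf E_F$ preserve this condition. Moreover $\mathsf E_Fh=0$ unless $V_i\subset F$ for all $i\in S$, and in that case $\mathsf E_F$ acts only on the variable $z$.

For $u\in L^1(\gamma_D)$ and $A=P_{F_k}\cdots P_{F_1}|_D$, composition of Gaussian kernels gives
$$(\mathsf E_{F_k}\cdots\mathsf E_{F_1}u)\,\gamma_D=\int\gamma_{A,z}\,u(z)\,d\gamma_D(z),\qquad\gamma_{A,z}=\mathcal N(Az,I-AA^T).$$
There are polynomials $p_{A,z}$ of degree at most two, with bounded coefficients measurable in $(A,z)$, such that
$$\|\gamma_{A,z}-\gamma_D\|\le C(|Az|+|A|),\qquad \|\gamma_{A,z}-p_{A,z}\gamma_D\|\le C\big(\min(1,|Az|^3)+|A|^3\big). \tag{7}$$
If $|Az|>1$ or $|A|>1/2$, both bounds are trivial with $p_{A,z}=0$. Otherwise, use that $(m,B)\mapsto\mathcal N(m,I-B)$ is smooth as an $L^1$-valued map on $\{|m|\le1,\ |B|\le1/4\}$. In its Taylor expansion at $(0,0)$, keep the terms of order at most two in $m$ alone and the term linear in $B$ alone. Their sum is $\gamma_D$ times a polynomial of degree at most two. The remainder is $O(|m|^3+|m||B|+|B|^2)$. Taking $m=Az$ and $B=AA^T$ gives (7).

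*Case $|S|\ge2$.* Two distinct $V_i$ lie on opposite sides of $(E,E^\perp)$ with positive $\xi$-probability. Hence $\|L^kh\|_1\le(1-c)^k\|h\|_1$, and (6) follows.

*Case $S=\{i\}$.* Let $E_1,E_2,\dots$ be i.i.d. with law $\xi$. Let $F_j$ be whichever of $E_j,E_j^\perp$ contains $V_i$. Then $L^kh=\mathbb E\,\mathsf E_{F_k}\cdots\mathsf E_{F_1}h$. By (5), $\mathbb E|Az|^2\le(1-\theta^2)^k|z|^2$ for all $z\in D$. The first bound in (7) now gives
$$\Big\|L^kh-\int h(x_i,z')\,d\gamma_D(z')\Big\|_1\le C(1-\theta^2)^{k/2}\|h\|_w .$$
The subtracted function belongs to $\mathcal T$, so (6) follows.

*Case $S=\emptyset$.* Now all $2^k$ choices $F_j\in\{E_j,E_j^\perp\}$ contribute. Index them by words $v$ of length $k$, and call the corresponding products $A_v$.

Put $U(z)=|z|^2\phi(|z|)$ with $\phi(\rho)=\rho/(1+\rho)$. For $z\in D$,
$$U(z)-U(P_Ez)-U(P_{E^\perp}z)=\sum_{F\in\{E,E^\perp\}}|P_Fz|^2\big(\phi(|z|)-\phi(|P_Fz|)\big)\ge0 .$$
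On the event in (5), this is at least
$$|z|^2\big(\phi(|z|)-\phi(\sqrt{1-\theta}\,|z|)\big)\ge c\min(1,|z|^3).$$
Apply this at each $A_vz$ and telescope over generations. We obtain
$$\sum_{k\ge0}\mathbb E\sum_{|v|=k}\min(1,|A_vz|^3)\le CU(z)\le C|z|^2 .$$
Applying this bound to an orthonormal basis of $D$ also gives $\sum_k\mathbb E\sum_{|v|=k}|A_v|^3\le C$, since each $A_v$ is a contraction. The second bound in (7), integrated against $|h|\,d\gamma_D$, proves (6).

To finish, write $f=\sum_{j<k}L^j(f-Lf)+L^kf$. By (6) applied to $f$, we have $d_1(L^kf,\mathcal T')\to0$. By (6) applied to $f-Lf$, we conclude that $d_1(f,\mathcal T')\le C\|f-Lf\|_w$.

Any centered $t'\in\mathcal T'$ can be written $t+q_A$, with $t\in\mathcal T$ centered and $A\perp\mathcal C$. By (1) and (2),
$$\|q_A\|_1\le\frac9\kappa\|(I-L)q_A\|_1=\frac9\kappa\|(I-L)t'\|_1\le\frac9\kappa\big(\|f-Lf\|_1+3\|f-t'\|_1\big).$$
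Centering an approximant of $f$ at most doubles its error. Therefore $d_1(f,\mathcal T)\le C(d_1(f,\mathcal T')+\|f-Lf\|_1)$, which proves the lemma. ∎

The next lemma replaces the moment assumption. Here the positivity of $\mu$ is essential.

**Lemma 8.** *Let $\mu=(1+f)\pi$ be a probability measure with $\|f-Lf\|_1\le\delta$. Then for $\tau\ge1$,*
$$\mu(|z|^2\ge2\tau)\le C(e^{-c\tau}+\delta).$$

*Proof.* Take the bounded test function $h=\min(|z|^2,\tau)$. By symmetry of $L$,
$$\int(Lh-h)\,d\mu=\int h\,d\pi+\int h\,(Lf-f)\,d\pi\le\dim D+\tau\delta. \tag{8}$$

We bound $Lh-h$ from below. Let $Z\sim\gamma_D$, $y=|z|^2$ and $a=|P_Ez|^2$. We use the elementary relations
$$\min(a+b,\tau)\ge\min(a,\tau)+b-b\mathbf 1_{a+b>\tau}\qquad(b\ge0),$$
$$\min(a,\tau)+\min(y-a,\tau)-\min(y,\tau)=\min\big(a,\,y-a,\,\tau,\,(y-\tau)_+\big).$$
Apply the first to the pairs $(a,|P_{E^\perp}Z|^2)$ and $(y-a,|P_EZ|^2)$. Then use the second together with (5). This gives
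$$Lh-h\ \ge\ \theta^2\min\big(\tau,(y-\tau)_+\big)+\dim D-\mathbb E\big[|Z|^2\mathbf 1_{|Z|^2>\tau-y}\big].$$
The last expectation is at most $C\min(1,e^{(y-\tau)/4})$. Define
$$u(\tau)=\int\min\big(1,e^{(|z|^2-\tau)/4}\big)\,d\mu .$$
Combining the lower bound with (8), we get, for $0<K\le\tau$,
$$\theta^2K\,\mu(|z|^2\ge\tau+K)\le Cu(\tau)+\tau\delta, \tag{9}$$
with $C$ independent of $K$ and $\tau$.

Directly from the definition of $u$,
$$u(\tau+2K)\le\mu(|z|^2\ge\tau+K)+e^{-K/4}u(\tau).$$
For a sufficiently large constant $K$, (9) therefore gives $u(\tau+2K)\le\frac12u(\tau)+C\tau\delta$ for all $\tau\ge K$. Since $u\le1$, iteration yields $u(\tau)\le C(e^{-c\tau}+\tau\delta)$. Finally apply (9) with $K=\tau$. ∎

**Proposition 9.** *Under the hypotheses of Lemma 8, $d_1(f,\mathcal T)\le C\omega(\delta)$.*

*Proof.* We may assume $0<\delta\le1$, since $\|f\|_1\le2$ and the case $\delta=0$ follows by a limit. Take $\tau=C'\log(e+1/\delta)$ with $C'$ large, and put $f_0=f\mathbf 1_{|z|^2<2\tau}$. By Lemma 8 and the Gaussian tail bound,
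$$\|f-f_0\|_1\le(\mu+\pi)(|z|^2\ge2\tau)\le C\delta .$$
Let $m=\int f_0\,d\pi$, so that $|m|\le C\delta$. Put $h=(I-L)(f_0-m)$. Then $\|h\|_1\le C\delta$.

The region $|z|^2\le4\tau$ contributes at most $C\tau\delta$ to $\|h\|_w$. Outside this region, $|h|\le|m|+L|f_0|$. By symmetry of $L$ and the support of $f_0$,
$$\int_{|z|^2>4\tau}(1+|z|^2)\,L|f_0|\,d\pi\le2\|f_0\|_1\,\mathbb E\big[(1+2\tau+|Z|^2)\mathbf 1_{|Z|^2>2\tau}\big]\le C\delta .$$
Thus $\|h\|_w\le C\tau\delta\le C\omega(\delta)$. Apply Lemma 7 to $f_0-m$. ∎

**Proof of Theorem 1(a).** The function $\omega$ is continuous, increasing and subadditive, and $u^2\le\omega(u^2)\le Cu^{3/2}$ on $[0,2]$. Apply Lemma 5 to $\mu_s$, followed by Lemma 6, Proposition 9, (4) and (3). Letting $\eta\to0$ gives
$$d(\mu_s)\le C\omega\big(\varepsilon_{\rm mix}(\mu)+d(\mu_s)^2\big)+Cd(\mu_s)^2\le C\omega(\varepsilon_{\rm mix}(\mu))+Cd(\mu_s)^{3/2}.$$
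Lemma 4 completes the proof. If $D=\{0\}$, then $\|\cdot\|_w=\|\cdot\|_1$, and using Lemma 7 in place of Proposition 9 gives the linear bound. ∎

## 4. Dimension-free stability: proof of Theorem 2(a)

All constants in this section are universal.

### 4.1 Random exchanges between two copies

Let $G\subset O(n)$ be the compact group generated by the $R_E$. For $g\in G$ define $T_g(x,y)=(x',y')$ by
$$x'+y'=x+y,\qquad x'-y'=g(x-y).$$
Then $T_{gh}=T_gT_h$, and $T_g$ either fixes or swaps each pair $(x_i,y_i)$. The map $T_{R_E}$ swaps the $E^\perp$-components of $x$ and $y$, so it preserves $\mu^E\otimes\mu^E$ for every $\mu$. Consequently every $T_g$ preserves $\pi\otimes\pi$ for $\pi\in\mathcal S$.

Let $\ell=\lceil1/\kappa\rceil$. From now on $g=g_1\cdots g_\ell$ is random, with i.i.d. factors. Each factor equals $I$ with probability $1/2$, and otherwise equals $R_E$ with $E\sim\xi$. By (2), for symmetric $A$,
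$$\mathbb E|A-gAg^T|^2=2\langle A,(I-\Phi^\ell)A\rangle\ge2(1-e^{-1})\operatorname{dist}(A,\mathcal C)^2\ge\operatorname{dist}(A,\mathcal C)^2. \tag{10}$$

Fix a standard $\pi$. Let $X,Y\sim\pi$ and $g$ be independent, and let $(X',Y')=T_g(X,Y)$. Define
$$\Delta f=f(X)+f(Y)-f(X')-f(Y').$$
The variables $X',Y'$ are again independent with law $\pi$, and $\Delta t=0$ for $t\in\mathcal T$.

### 4.2 An inequality in $L^2$

**Lemma 10.** *For $f\in L^2(\pi)$, we have $d_2(f,\mathcal T)^2\le16\,\mathbb E(\Delta f)^2$.*

*Proof.* Each $\pi_i$ is the image of the standard Gaussian on $V_i$ under some Borel map $\Psi_i$. The map $\Psi=(\Psi_1,\dots,\Psi_r,\mathrm{id}_D)$, applied to both copies, commutes with $T_g$. Conditional expectation given $\Psi$ is an $L^2$ contraction, and it sends the Gaussian version of $\mathcal T$ into $\{t\circ\Psi:t\in\mathcal T\}$. So we may assume $\pi=\mathcal N(0,I)$.

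Let $F_k\in\operatorname{Sym}^k(\mathbb R^n)$ be the Wiener chaos coefficients of $f$, normalized so that $\|f\|_2^2=\sum_k|F_k|^2$. For $S\subset\{1,\dots,k\}$, let $g_S$ act by $g$ on the tensor slots in $S$ and by the identity on the others.

With $a=(I+g)/2$ and $b=(I-g)/2$, we have $X'=aX+bY$ and $Y'=bX+aY$. Also $a^{\otimes k}+b^{\otimes k}$ is the average of $g_S$ over the sets $S$ of even size. The covariance formula for Wiener chaos [12] gives
$$\mathbb E[(\Delta f)^2\mid g]=4\sum_{k\ge1}\langle F_k,(I-a^{\otimes k}-b^{\otimes k})F_k\rangle=2\sum_{k\ge1}\operatorname*{avg}_{|S|\text{ even}}|F_k-g_SF_k|^2. \tag{11}$$

Let $H$ be any tensor of order $k\ge2$, and fix two slots $i,j$. At least a quarter of the even sets $S$ avoid $\{i,j\}$. For each of them,
$$|H-g_{\{i,j\}}H|\le|H-g_SH|+|H-g_{S\cup\{i,j\}}H| .$$
Hence
$$2\operatorname*{avg}_{|S|\text{ even}}|H-g_SH|^2\ge\tfrac14|H-g_{\{i,j\}}H|^2. \tag{12}$$

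Decompose $(\mathbb R^n)^{\otimes k}$ into the orthogonal blocks $U_1\otimes\dots\otimes U_k$, with each $U_j\in\{V_1,\dots,V_r,D\}$. Every $g_S$ preserves these blocks, so (11) is a sum over the block components $H$ of the $F_k$. Components with $k\le1$, and components in some $V_i^{\otimes k}$, represent functions in $\mathcal T$. Three cases remain.

* *Some $U_i\ne U_j$.* For $M\in U_i\otimes U_j$, the matrix $M+M^T$ is orthogonal to $\mathcal C$. So (10) gives $\mathbb E|M-gMg^T|^2\ge|M|^2$. Summing over slices, $\mathbb E|H-g_{\{i,j\}}H|^2\ge|H|^2$.
* *$H\in\operatorname{Sym}^2(D)$.* The projection of $H$ onto $\mathcal C$ represents a function in $\mathcal T$, and (10) controls the rest.
* *$H\in\operatorname{Sym}^k(D)$ with $k\ge3$.* Let $\Pi_{ij}$ be the orthogonal projection onto the tensors that are $G$-invariant in the pair of slots $i,j$. Applying (10) to slices gives $\mathbb E|H-g_{\{1,2\}}H|^2\ge|H-\Pi_{12}H|^2$. We show below that this is at least $|H|^2/4$.

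Together with (11) and (12), these estimates prove the lemma.

For the last claim, decompose $D\otimes\mathbb C$ into orthogonal irreducible representations of $G$. None is one-dimensional. Indeed, a complex common eigenvector of the real involutions $R_E$ would give a real one in $D$.

Consider a product $W_1\otimes W_2\otimes W_3$ of these irreducibles. By Schur's lemma, $\Pi_{12}$ and $\Pi_{23}$ are both nonzero on it only if $W_1\cong\overline{W_2}\cong W_3$. In that case let $(e_j)_{j\le m}$ be an orthonormal basis of $W_1$. After unitary identifications, the two ranges consist of the vectors
$$m^{-1/2}\sum_je_j\otimes\bar e_j\otimes u\qquad\text{and}\qquad m^{-1/2}\sum_jv\otimes\bar e_j\otimes e_j .$$
These have norms $|u|$ and $|v|$, and inner product $\langle u,v\rangle/m$. Since $m\ge2$, the operator norm of $\Pi_{12}\Pi_{23}$ on $D^{\otimes k}$ is at most $1/2$.

As $H$ is symmetric, $\Pi_{12}H$ and $\Pi_{23}H$ have the same norm $\alpha$. Then
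$$2\alpha^2=\langle H,\Pi_{12}H+\Pi_{23}H\rangle\le\sqrt3\,\alpha|H|.$$
Thus $\alpha^2\le\frac34|H|^2$, as claimed. ∎

### 4.3 The same inequality in $L^1$

This step produces the linear rate in total variation. It rests on the observation that two independent values of $f$ are rarely both large. As a result, truncation almost commutes with $\Delta$.

**Proposition 11.** *For $f\in L^1(\pi)$, we have $d_1(f,\mathcal T)\le C\,\mathbb E|\Delta f|$.*

*Proof.* Both sides are continuous in $L^1$. We may therefore assume that $f$ depends on each $x_i$ only through a finite partition of $V_i$. Collapsing each cell to a point, we may assume each $\pi_i$ has finite support. Then $\mathcal T$ is finite-dimensional.

Suppose $f\notin\mathcal T$. Subtract a best approximant and rescale, so that $\|f\|_1=d_1(f,\mathcal T)=1$. Put $\delta=\mathbb E|\Delta f|$. We must show $\delta\ge c$.

By Hahn–Banach there is a function $\varphi\perp\mathcal T$ with $|\varphi|\le1$ and $\varphi f=|f|$. Since $\varphi$ has conditional mean zero given $x_i$, we have $\pi(f>0\mid x_i)\le1/2$. The same holds for $-f$.

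*Step 1: small level sets are far from $\mathcal T$.* Let $B\subset\{f>0\}$ have measure $\beta\le10^{-4}$. The orthogonal projection of $\mathbf 1_B$ onto $\mathcal T$ is an orthogonal sum $\beta+W+q$. Here $W=\sum_iw_i$ with $w_i=\pi(B\mid x_i)-\beta$, and $q$ is a centered polynomial in $z$ of degree at most two.

The $w_i$ are independent and centered, with $|w_i|\le1/2$, and $\|W\|_2^2\le\beta$. Hence $\|W\|_4^4\le3\beta^2+\beta/4$, and
$$\|W\|_2^2=\int_BW\,d\pi\le\beta^{3/4}\|W\|_4\le\beta\,(3\beta+1/4)^{1/4}.$$
Similarly, (1) gives $\|q\|_2^2\le3\beta^{3/4}\|q\|_2$, so $\|q\|_2^2\le9\beta^{3/2}$. Since $\beta+(3\beta+1/4)^{1/4}+9\sqrt\beta\le4/5$, we get $d_2(\mathbf 1_B,\mathcal T)^2\ge\beta/5$. Lemma 10 and $|\Delta\mathbf 1_B|\le2$ now give
$$\pi(B)\le160\,\mathbb E|\Delta\mathbf 1_B|. \tag{13}$$

*Step 2: the tails of $f$.* Let $M\ge10^4$. Write $u,v,u',v'$ for the values of $f$ at $X,Y,X',Y'$. Put
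$$\Lambda=\min(|u|,|v|)\,\mathbf 1\{\max(|u|,|v|)>M/2\},$$
and define $\Lambda'$ in the same way from $u',v'$. Independence within each pair gives
$$\mathbb E\Lambda=\mathbb E\Lambda'\le2\pi(|f|>M/2)\le4/M. \tag{14}$$
We also have
$$\int_M^\infty\big|\mathbf 1_{u>\lambda}+\mathbf 1_{v>\lambda}-\mathbf 1_{u+v>\lambda}\big|\,d\lambda\le2\Lambda .$$
To see this, suppose $|v|\le|u|$. The integrand vanishes if $|u|\le M/2$. In any case, each of $|\mathbf 1_{u>\lambda}-\mathbf 1_{u+v>\lambda}|$ and $\mathbf 1_{v>\lambda}$ integrates to at most $|v|$.

Since $\int|\mathbf 1_{u+v>\lambda}-\mathbf 1_{u'+v'>\lambda}|\,d\lambda=|\Delta f|$, it follows that
$$\int_M^\infty\mathbb E|\Delta\mathbf 1_{\{f>\lambda\}}|\,d\lambda\le\delta+16/M .$$
Each set $\{f>\lambda\}$ here has measure at most $10^{-4}$, so (13) applies. Repeating the argument for $-f$, we obtain
$$\int(|f|-M)_+\,d\pi\le C(\delta+1/M)\qquad(M\ge10^4). \tag{15}$$

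*Step 3: the bounded part of $f$.* Let $M\ge4\cdot10^4$. Using (15) at level $M/4$ improves (14) to
$$M\,\mathbb E\Lambda\le8\int(|f|-M/4)_+\,d\pi\le C(\delta+1/M).$$
Let $\chi(u)=\max(-M,\min(u,M))$ and $h=\chi\circ f$. The function $\chi$ is 1-Lipschitz, bounded by $M$, and equal to the identity on $[-M,M]$. Therefore
$$|\chi(u)+\chi(v)-\chi(u+v)|^2\le\min(2\Lambda,3M)^2\le6M\Lambda,$$
$$|\chi(u+v)-\chi(u'+v')|^2\le2M|\Delta f| .$$
It follows that $\mathbb E(\Delta h)^2\le C(M\delta+1/M)$.

On the other hand $\varphi h=|h|$, $\varphi\perp\mathcal T$ and $\|\varphi\|_2\le1$. Hence $\|h\|_1\le d_2(h,\mathcal T)$. By Lemma 10 and (15),
$$1=\|h\|_1+\int(|f|-M)_+\,d\pi\le C\sqrt{M\delta+1/M}+C(\delta+1/M).$$
Taking $M$ to be a sufficiently large universal constant forces $\delta\ge c$. ∎

**Proof of Theorem 2(a).** For any $\mu$, the function $h\mapsto\|\mu^{\otimes2}-(T_h)_\#\mu^{\otimes2}\|$ is subadditive on $G$. At $h=R_E$ it is at most $4\|\mu-\mu^E\|$, because $T_{R_E}$ preserves $(\mu^E)^{\otimes2}$. Therefore
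$$\mathbb E\|\mu^{\otimes2}-(T_g)_\#\mu^{\otimes2}\|\le2\ell\,\varepsilon_{\rm ind}(\mu)\le4\varepsilon_{\rm ind}(\mu)/\kappa .$$
If $\mu=(1+f)\pi$, then $\mu^{\otimes2}$ has density $1+f(x)+f(y)+f(x)f(y)$ with respect to the $T_g$-invariant measure $\pi^{\otimes2}$. Hence
$$\mathbb E|\Delta f|\le4\varepsilon_{\rm ind}(\mu)/\kappa+2\|f\|_1^2 .$$
For general $\mu$, apply this to $\mu_s$. Lemmas 5 and 6, Proposition 11 and (3) give
$$d(\mu_s)\le C\varepsilon_{\rm ind}(\mu)/\kappa+Cd(\mu_s)^2\qquad(s>0).$$
Since $d\le2$, Lemma 4 applies with a universal $K$. ∎

## 5. Consequences and sharpness

### 5.1 Proof of Corollary 3

(i) On $\mathbb R^{2m}$, let $\xi$ be uniform on $E_1=\{(x,0)\}$ and $E_2=\{(x,x)\}$. The two reflections anticommute, so $D=\mathbb R^{2m}$. The space $\mathcal C$ consists of the symmetric matrices $\operatorname{diag}(\Sigma,\Sigma)$.

Conjugations by the two reflections are commuting orthogonal involutions on symmetric matrices. On each of their joint eigenspaces other than $\mathcal C$, at least one acts as $-1$. For the corresponding $E$ we have $|AP_E-P_EA|=|A|$. Thus $\kappa\ge1/2$, and Theorem 2(a) applies.

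(ii) Take $E=\operatorname{span}(e_i:i\in S)$. Then the $V_i$ are the coordinate axes, $D=\{0\}$, and $\mathcal C$ is the space of diagonal matrices. The quantity $|AP_E-P_EA|^2$ is the sum of $A_{ij}^2$ over the ordered pairs separated by $S$. Thus $\kappa\ge p$.

(iii) Use $\xi$ from (i). For finite signed measures $\alpha,\beta$ on $\mathbb R^m$, let $\mathcal B(\alpha,\beta)$ be the image of $\alpha*\beta$ under $x\mapsto x/\sqrt2$. Let $O(x,y)=(x+y,x-y)/\sqrt2$. Given a symmetric law $\rho$, put
$$\mu=\tfrac12\big(\rho^{\otimes2}+O_\#\rho^{\otimes2}\big),\qquad\rho'=\tfrac12\big(\rho+\mathcal B(\rho,\rho)\big).$$
The measure $\mu$ is $O$-invariant, and both of its coordinate marginals equal $\rho'$. So $\mu^{E_1}=\rho'^{\otimes2}$ and $\mu^{E_2}=O_\#\rho'^{\otimes2}$. Writing $\varepsilon=\|\rho-\mathcal B(\rho,\rho)\|$, we obtain
$$\varepsilon_{\rm mix}(\mu)\le\varepsilon,\qquad \inf_{\nu\text{ Gaussian}}\|\rho-\nu\|\le d(\mu)+\varepsilon/2. \tag{16}$$
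Theorem 1(a) gives the upper bound. Optimality is proved next. ∎

### 5.2 Proof of Theorem 1(b) and optimality in Corollary 3(iii)

We truncate a log-periodic solution of the linearized Pólya equation. Such solutions are familiar from Linnik's theory of identically distributed linear forms [13].

Let $\gamma=\mathcal N(0,1)$. For $b>0$ put
$$\sigma_b=\gamma*\Big(8\delta_0-\tfrac92(\delta_b+\delta_{-b})+\tfrac12(\delta_{3b}+\delta_{-3b})\Big).$$
Its Fourier transform is $e^{-u^2/2}\psi(bu)$, where $\psi(u)=8-9\cos u+\cos3u=O(\min(1,u^4))$.

The density of $\mathcal N(b,1)$ with respect to $\gamma$ is $e^{bx-b^2/2}$. It depends smoothly on $b$ in $L^2(\gamma)$, and has norm $e^{b^2/2}$. The atomic measure defining $\sigma_b$ annihilates cubic polynomials. Thus $\|d\sigma_b/d\gamma\|_{L^2(\gamma)}$ is at most $Cb^4$ for $b\le1$, and at most $Ce^{9b^2/2}$ for all $b$. Also $\|\sigma_b\|\le18$.

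For $N\ge1$ define the symmetric signed measure of mass zero
$$\nu_N=\sum_{j=-\infty}^N2^{-j}\sigma_{2^{j/2}} .$$
It satisfies $\|\nu_N\|\le C$ and $\|d\nu_N/d\gamma\|_{L^2(\gamma)}^2\le Ce^{9\cdot2^N}$. Since $\mathcal B(\gamma,\sigma_b)=\sigma_{b/\sqrt2}$, we have
$$2\mathcal B(\gamma,\nu_N)=\nu_{N-1},\qquad\|\nu_N-\nu_{N-1}\|\le18\cdot2^{-N}.$$

Put $a_N=e^{-10\cdot2^N}$, and let $\rho_N$ be the normalized positive part of $\gamma+a_N\nu_N$. Because $(1+y)_-\le y^2$,
$$\|\rho_N-\gamma-a_N\nu_N\|\le Ca_N^2e^{9\cdot2^N}\le Ca_N2^{-N}.$$
Expanding $\mathcal B$ bilinearly gives
$$\varepsilon_N:=\|\rho_N-\mathcal B(\rho_N,\rho_N)\|\le Ca_N2^{-N},\qquad\text{hence}\qquad\omega(\varepsilon_N)\le Ca_N. \tag{17}$$

We claim that, for large $N$, the distance from $\rho_N$ to the Gaussians is at least $ca_N$. For each fixed $u$,
$$\widehat{\rho_N}(u)=e^{-u^2/2}\big(1+a_NW(u)\big)+o(a_N),\qquad W(u)=\sum_{j\in\mathbb Z}2^{-j}\psi(2^{j/2}u).$$
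Suppose that $\|\rho_N-\mathcal N(m_N,v_N)\|=o(a_N)$ along a subsequence. Taking logarithms of the moduli of the Fourier transforms gives $(1-v_N)u^2/(2a_N)\to W(u)$ for every $u$. So $W(u)=W(1)u^2$, and the distributional Fourier transform of $W$ is supported at the origin.

However, the series defining $W$ is absolutely dominated by $Cu^2$, so it converges as a tempered distribution. Away from the origin, its Fourier transform is a locally finite sum of nonzero atoms at the distinct points $\pm2^{j/2}$ and $\pm3\cdot2^{j/2}$. This contradiction proves the claim.

The claim and (17) prove optimality in Corollary 3(iii). For Theorem 1(b), let $\mu_N$ be the measure built from $\rho_N$ in Section 5.1. By (16) and (17), for large $N$,
$$d(\mu_N)\ge ca_N-\varepsilon_N/2\ge c'a_N\ge c''\omega(\varepsilon_{\rm mix}(\mu_N)).$$
Finally $\varepsilon_{\rm mix}(\mu_N)\le\varepsilon_N\to0$, and $\varepsilon_{\rm mix}(\mu_N)>0$ by Theorem 1(a). ∎

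### 5.3 Proof of Theorem 2(b)

Replace a nontrivial $\xi$ by $p\,\xi+(1-p)\delta_{\{0\}}$, with $0<p\le1$. This leaves $\mathcal S$ unchanged and multiplies both $\kappa$ and $\varepsilon_{\rm ind}$ by $p$. Letting $p\to0$ shows that the order $1/\kappa$ cannot be improved.

Now fix a nontrivial $\xi$. Choose a symmetric $A\perp\mathcal C$ with $|A|=1$ attaining $\kappa$, and let $\nu_t=\mathcal N(0,I+tA)$ for small $t>0$. Uniformly over symmetric $B,B'$ of norm at most one,
$$\|\mathcal N(0,I+tB)-\mathcal N(0,I+tB')\|=\tfrac t2\,\mathbb E\big|Z^T(B-B')Z-\operatorname{tr}(B-B')\big|+O(t^2),$$
where $Z\sim\mathcal N(0,I)$. By (1), the expectation is comparable to $|B-B'|$ with universal constants.

The measure $\nu_t^E$ corresponds to $B'=P_EAP_E+P_{E^\perp}AP_{E^\perp}$, and $|A-B'|=|AP_E-P_EA|$. Hence
$$\varepsilon_{\rm ind}(\nu_t)\le Ct\sqrt\kappa+O(t^2).$$

By (10), some $h\in G$ satisfies $|A-hAh^T|\ge1$. Under $\pi^{\otimes2}$ with $\pi\in\mathcal S$, the law of $(x-y)/\sqrt2$ is $h$-invariant. Under $\nu_t^{\otimes2}$, that law is $\nu_t$. Therefore
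$$4d(\nu_t)\ge\|\nu_t-h_\#\nu_t\|\ge ct-O(t^2).$$
Letting $t\to0$ gives $K\ge c'\kappa^{-1/2}$. ∎
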